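\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pm}{\mathscr{P}}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\var}{var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}

\title{A Short Proof of Well-Posedness for Stochastic Sweeping Processes with Continuous Prox-Regular Moving Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

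\begin{abstract}
In this paper, we give a short, self-contained proof of the theorems of Garrido, Kazi-Tani and Vilches on stochastic sweeping processes: weak existence, pathwise uniqueness and strong existence when the moving set is Hausdorff-continuous, uniformly prox-regular and satisfies an interior cone condition. We do not construct the deterministic Skorokhod map. Instead, we write the reflection condition as one inequality, which an explicit projection scheme satisfies up to a small error. Three choices of the test point in this inequality give compactness, the normal cone inclusion in the limit, and an estimate that yields both uniqueness and strong convergence.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Moreau's sweeping process \cite{Mor} describes a point that stays in a moving closed set and is pushed along an inward normal only when the constraint requires it. Its probabilistic counterpart is the reflected diffusion of Skorokhod \cite{Sko}. The two meet in the stochastic sweeping process
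\begin{equation}\label{intro}
dX_t\in -N^P(C(t);X_t)dt+\sigma(t,X_t)dB_t+f(t,X_t)dt,
\end{equation}
where $C\colon[0,T]\tto\R^d$ is the moving set, $N^P$ is the proximal normal cone and $B$ is a Brownian motion.

For a fixed set, \eqref{intro} was solved by Tanaka \cite{Tan} in the convex case, and by Lions and Sznitman \cite{LS} and Saisho \cite{Sai} without convexity; see also \cite{BMPR}. Moving sets were treated in \cite{CGE} for smooth boundaries, in \cite{NO} for continuous cones of reflection, and in \cite{BV} for absolutely continuous motion. Recently, Garrido, Kazi-Tani and Vilches \cite[Theorems 6.4, 6.5 and 6.7]{GKV} proved weak existence, pathwise uniqueness and strong existence for uniformly prox-regular sets that satisfy an interior cone condition and are merely Hausdorff-continuous in time.

Their proof, the only one we know at this level of generality, has two stages. The first constructs the deterministic Skorokhod map. It imports the existence theorem and the variation estimate of Colombo and Monteiro Marques \cite{CMM}, later extended by Recupero and Stra \cite{RS}. To these it adds the continuity of the boundary, the persistence of interior balls, variation bounds that are uniform in the input, and the continuity of the solution map. The second stage regularizes the coefficients in time, solves an exact reflection problem at each step of an Euler scheme, and takes a weak limit. Strong existence then comes from a further compactness argument and the Gy\"ongy--Krylov lemma \cite{GK}.

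Our aim is to prove the same three theorems without the Skorokhod map. If $k$ is the correction term of a path $x$ and $\nu=dk/|dk|$ is its direction, we replace the normal cone inclusion by
\begin{equation}\label{intro-ineq}
\langle \nu_t,x_t-y\rangle\le d(y;C(t))+\frac1{2\rho}\|x_t-y\|^2+\epsilon\quad\text{for all }y\in\R^d,
\end{equation}
where $\rho$ is the constant of prox-regularity. Because of the distance term, the test point $y$ need not belong to $C(t)$. We therefore never have to follow a ball or a boundary point through time. Because of the error $\epsilon$, the inequality holds for an explicit scheme.

\paragraph{Contributions}
The proof tests \eqref{intro-ineq} in three ways.\\
(i) \textbf{Compactness:} Test points near an interior ball bound the variation of $k$ by the oscillation of the data. The bound holds at every small scale, so it gives equicontinuity as well as bounded variation.\\
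(ii) \textbf{Passage to the limit:} Constant test points show that uniform limits with $\epsilon\to0$ are exactly reflected. Together with (i) and a standard martingale argument, this gives weak existence.\\
(iii) \textbf{Uniqueness and strong existence:} Testing one approximate solution against another gives a single estimate. For $\epsilon=0$ it is pathwise uniqueness, and for the scheme it is the Cauchy property in probability.

We use no existence theorem for sweeping processes or stochastic differential equations, no regularization of the coefficients, and no result of Yamada--Watanabe type. Only textbook analysis and probability are quoted. The integrability required of the coefficients is slightly weaker than in \cite{GKV}.

Several ingredients are adapted from earlier work. The scheme is a continuous interpolation of Moreau's catching-up algorithm, whose stochastic version is studied in \cite{Slo,BV}. Bounding the variation by the decrease of the squared distance to the center of a ball is classical \cite{Tan,CMM}. Our test point in (i) is that of Krej\v{c}\'{\i}, Monteiro and Recupero \cite{KMR}, who must first show that it lies in the moving set. Inequalities for the distance function like Lemma \ref{lem-normal} are known \cite{NT}, and a stability principle related to (ii), with admissible test trajectories, appears in \cite{GV}. The exponential weight in (iii) is the one used for uniqueness in \cite{GKV}. Proving directly that Euler approximations are Cauchy in probability follows Krylov \cite{Kry}, and the stochastic integral is identified as in \cite{HS}. What we add is the use of \eqref{intro-ineq} for approximate solutions throughout, which makes the deterministic existence theory unnecessary.

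Section \ref{sec2} fixes notation and derives the basic inequality, and Section \ref{sec3} states the hypotheses on the moving set. Section \ref{sec4} contains steps (i) and (ii), which are deterministic. Section \ref{sec5} introduces the scheme and proves the three theorems.

\section{Preliminaries}\label{sec2}

We work in Euclidean $\R^d$, and matrices carry the Frobenius norm. Open and closed balls are written $\B_r(x)$ and $\B_r[x]$. We write $d(x;S)$ for the distance from $x$ to $S$ and $d_H$ for the Hausdorff distance, so that $|d(x;S)-d(x;S')|\le d_H(S,S')$. The moduli of continuity of a path $h$ and of a set-valued mapping $C$ on $[0,T]$ are
$$
\Pm_h(\delta):=\sup_{|t-s|\le\delta}\|h_t-h_s\|,\qquad \Pm_C(\delta):=\sup_{|t-s|\le\delta}d_H(C(t),C(s)).
$$
A continuous path $k$ of bounded variation has a differential measure $dk$ with modulus $|dk|$. The density $dk/|dk|$ is a unit vector $|dk|$-a.e., and $|dk|([s,t])$ is the variation $\var(k;[s,t])$.

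Let $S$ be nonempty and closed, and let $p\in S$. The \emph{proximal normal cone} $N^P(S;p)$ consists of the vectors $\zeta$ for which some $c\ge0$ satisfies
\begin{equation}\label{normal}
\langle\zeta,q-p\rangle\le c\|q-p\|^2\quad\text{for all }q\in S.
\end{equation}
If $p$ is a nearest point of $S$ to $x$, then $x-p\in N^P(S;p)$, with $c=1/2$. The nearest-point mapping has closed graph and nonempty values, so it has a Borel selection $\pi_S\colon\R^d\to S$. We fix one; uniqueness of nearest points plays no role.

\begin{definition}
Given $\rho>0$, the set $S$ is \emph{$\rho$-uniformly prox-regular} if \eqref{normal} holds with $c=\|\zeta\|/(2\rho)$ whenever $p\in S$ and $\zeta\in N^P(S;p)$.
\end{definition}

Since $\rho$ can always be decreased, we take it finite. Prox-regularity enters only through the following lemma.

\begin{lemma}\label{lem-normal}
Let $S$ be $\rho$-uniformly prox-regular, let $p\in S$, and let $\nu\in-N^P(S;p)$ be a unit vector. Then, for all $x,y\in\R^d$,
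$$
\langle\nu,x-y\rangle\le d(y;S)+\frac1{2\rho}\|x-y\|^2+\|x-p\|.
$$
\end{lemma}

\begin{proof}
For $q\in S$, we have $\|p-\rho\nu-q\|^2=\|p-q\|^2-2\rho\langle\nu,p-q\rangle+\rho^2\ge\rho^2$. Hence
$$
\rho\le d(p-\rho\nu;S)\le d(y;S)+\|x-p\|+\|x-y-\rho\nu\|.
$$
By the inequality $a\le(\rho^2+a^2)/(2\rho)$, the last term is at most $\rho-\langle\nu,x-y\rangle+\frac1{2\rho}\|x-y\|^2$.
\end{proof}

Besides basic stochastic calculus and the theorems of Prokhorov and Skorokhod, we use two standard criteria.
\begin{enumerate}
\item[(K)] (Kolmogorov; see \cite[Theorem I.2.1]{RY} and its proof.) If a continuous process $W$ on $[0,a]$ satisfies $\E\|W_t-W_s\|^4\le c|t-s|^2$ for all $s,t$, then $\E\,\Pm_W(\delta)^4\le c'\delta^{1/2}$ for all $\delta>0$, where $c'$ depends only on $a$ and $c$.
\item[(T)] (\cite[Theorem 7.3]{Bil}.) Continuous processes $W^n$ with a common initial law are tight for the uniform topology if, for every $\eta>0$,
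$$\lim_{\delta\searrow0}\limsup_{n\to\infty}\Prob(\Pm_{W^n}(\delta)>\eta)=0.$$
\end{enumerate}

\section{Geometric Hypotheses}\label{sec3}

The assumptions on $C\colon[0,T]\tto\R^d$ are those of \cite{GKV}, whose labels we keep.
\begin{enumerate}
\item[$(\mathsf H_1)$] There is $\rho>0$ such that every $C(t)$ is nonempty, closed and $\rho$-uniformly prox-regular.
\item[$(\mathsf H_2)$] $\Pm_C(\delta)\to0$ as $\delta\searrow0$.
\item[$(\mathsf H_4)$] There are $r_0,L>0$ such that each $t\in[0,T]$ and $p\in\bd C(t)$ admit a point $z(t,p)$ with
$$
\co\big(\{p\}\cup\B_{2r_0}(z(t,p))\big)\subset C(t)\quad\text{and}\quad\|z(t,p)-p\|\le Lr_0.
$$
\end{enumerate}
By the triangle inequality, $(\mathsf H_2)$ makes $\Pm_C$ finite everywhere. Hypothesis $(\mathsf H_4)$ serves only to provide interior balls at all small scales.

\begin{lemma}\label{lem-ball}
Assume $(\mathsf H_1)$ and $(\mathsf H_4)$. If $0<r\le r_0$ and $d(x;C(t))\le r$, there is $z$ such that $\B_r[z]\subset C(t)$ and $\|z-x\|\le(L+1)r$.
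\end{lemma}

\begin{proof}
If $\B_r[x]\subset C(t)$, take $z=x$. Otherwise $\B_r[x]$ meets both $C(t)$ and its complement, so it contains some $p\in\bd C(t)$. Take $z=p+\frac r{r_0}(z(t,p)-p)$. Then $\|z-p\|\le Lr$, and $\B_{2r}(z)$ lies in the convex hull in $(\mathsf H_4)$.
\end{proof}

\section{Approximate Deterministic Sweeping Processes}\label{sec4}

\begin{definition}\label{def-refl}
Let $\epsilon\ge0$, and let $x,k\colon[0,T]\to\R^d$ be continuous, with $k$ of bounded variation. Put $\nu=dk/|dk|$. The pair $(x,k)$ is \emph{$\epsilon$-reflected} if
\begin{enumerate}
\item[(R1)] $d(x_t;C(t))\le\epsilon$ for all $t\in[0,T]$;
\item[(R2)] for $|dk|$-a.e.\ $t$, inequality \eqref{intro-ineq} holds for all $y\in\R^d$ simultaneously.
\end{enumerate}
\end{definition}

Under $(\mathsf H_1)$, a pair is $0$-reflected if and only if
\begin{equation}\label{exact}
x_t\in C(t)\ \text{ for all }t,\qquad \nu_t\in-N^P(C(t);x_t)\ \text{ for }|dk|\text{-a.e. }t.
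\end{equation}
Indeed, \eqref{exact} gives (R2) by Lemma \ref{lem-normal} with $p=x$. Conversely, (R2) restricted to $y\in C(t)$ gives \eqref{normal} for $\zeta=-\nu_t$.

For the rest of this section we assume $(\mathsf H_1)$, $(\mathsf H_2)$ and $(\mathsf H_4)$, and we set
$$
r_1:=\min\Big\{r_0,\frac{\rho}{2(L+3)^2}\Big\}.
$$

\begin{proposition}\label{prop-var}
Let $(x,k)$ be $\epsilon$-reflected and put $h=x-k$. Suppose that $0<r\le r_1$ and $\delta>0$ satisfy $\epsilon+\Pm_h(\delta)+\Pm_C(\delta)\le r/4$. Then
$$
\var(k;[s,t])\le(L+1)^2r\quad\text{whenever }0\le t-s\le\delta.
$$
\end{proposition}

\begin{proof}
By (R1) and Lemma \ref{lem-ball}, there is a ball $\B_r[z]\subset C(s)$ with $\|x_s-z\|\le(L+1)r$. For $u\in[s,t]$, put $w_u:=k_u+h_s-z$, so that $w_s=x_s-z$ and $dw=dk$. Let $t'$ be the first time in $[s,t]$ at which $\|w\|$ reaches $(L+2)r$, and let $t'=t$ if there is none.

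At time $u\in[s,t']$, test (R2) with
$$
y:=(z-r\nu_u)+(h_u-h_s).
$$
Since $z-r\nu_u\in C(s)$, we have $d(y;C(u))\le\Pm_h(\delta)+\Pm_C(\delta)$. Also, $x_u-y=w_u+r\nu_u$ has norm at most $(L+3)r$. Hence, for $|dk|$-a.e.\ $u\in[s,t']$,
$$
\langle\nu_u,w_u\rangle+r\le\frac r4+\frac{(L+3)^2r^2}{2\rho}\le\frac r2.
$$
Therefore $d\|w\|^2=2\langle\nu,w\rangle|dk|\le-r|dk|$ on $[s,t']$, and
$$
\|w_{t'}\|^2+r\var(k;[s,t'])\le\|w_s\|^2\le(L+1)^2r^2.
$$
In particular $\|w_{t'}\|<(L+2)r$. Thus $t'=t$, and the bound follows.
\end{proof}

\begin{proposition}\label{prop-limit}
If $(x^n,k^n)$ is $\epsilon_n$-reflected, $\epsilon_n\to0$, and $(x^n,k^n)\to(x,k)$ uniformly, then $(x,k)$ is $0$-reflected.
\end{proposition}

\begin{proof}
By (R1), $x_t\in C(t)$ for all $t$. The paths $x^n-k^n$ are equicontinuous, so Proposition \ref{prop-var} applies with $r=r_1$ and one $\delta$ for all large $n$. It gives $\var(k^n;[0,T])\le(L+1)^2r_1\lceil T/\delta\rceil$. Hence $k$ has bounded variation and $dk^n\to dk$ weakly. Along a subsequence, $|dk^n|$ converges weakly to a finite measure $m\ge|dk|$. Write $dk=v\,dm$.

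Fix $y\in\R^d$ and a continuous $\varphi\ge0$. Multiply (R2) for $(x^n,k^n)$ by $\varphi$ and integrate against $|dk^n|$. Since $t\mapsto d(y;C(t))$ is continuous and $x^n\to x$ uniformly, we obtain in the limit
$$
\int_0^T\varphi_t\langle v_t,x_t-y\rangle\,dm\le\int_0^T\varphi_t\Big(d(y;C(t))+\frac1{2\rho}\|x_t-y\|^2\Big)dm.
$$
As $\varphi$ is arbitrary, for $m$-a.e.\ $t$ we have
$$
\langle v_t,x_t-y\rangle\le d(y;C(t))+\frac1{2\rho}\|x_t-y\|^2
$$
for all $y\in\mathbb Q^d$, hence for all $y\in\R^d$. Taking $y\in C(t)$ gives $v_t\in-N^P(C(t);x_t)$. Since $dk/|dk|=v/\|v\|$ holds $|dk|$-a.e., this proves \eqref{exact}.
\end{proof}

\section{Stochastic Perturbation of the Sweeping Process}\label{sec5}

Let $f\colon[0,T]\times\R^d\to\R^d$ and $\sigma\colon[0,T]\times\R^d\to\R^{d\times\ell}$ be measurable in $t$ and continuous in $x$. Throughout this section we assume that, for a.e.\ $t$,
\begin{equation}\label{bounds}
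\sup_x\|f(t,x)\|\le\beta_f(t),\quad\sup_x\|\sigma(t,x)\|\le\beta_\sigma(t),\quad\text{with }\beta_f\in L^1,\ \beta_\sigma\in L^2.
\end{equation}
(In \cite{GKV}, $\beta_f\in L^p$ and $\beta_\sigma\in L^q$ with $p>1$ and $q>2$.) All filtrations are augmented to satisfy the usual conditions. The precise form of \eqref{intro} is
\begin{equation}\label{SSP}
\left\{
\begin{aligned}
&X_t=K_t+\int_0^tf(s,X_s)ds+\int_0^t\sigma(s,X_s)dB_s,\quad t\in[0,T],\\
&X_t\in C(t),\quad t\in[0,T],\\
&\frac{dK}{|dK|}(t)\in-N^P(C(t);X_t),\quad|dK|\text{-a.e.},
\end{aligned}
\right.
\end{equation}
where $X$ and $K$ are continuous and $K$ has bounded variation. Note that $K_0=X_0$.

\begin{definition}[Solutions]
A \emph{weak solution} consists of a filtered probability space, an $\ell$-dimensional Brownian motion $B$ for its filtration, and adapted processes $(X,K)$ satisfying \eqref{SSP} almost surely. Given $B$ and an independent $C(0)$-valued random variable $\xi$, a \emph{strong solution} is a solution with $X_0=\xi$ that is adapted to the filtration generated by $\xi$ and $B$.
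\end{definition}

\begin{definition}[Approximate solutions]
Let $\epsilon\ge0$ be a random variable. A continuous adapted pair $(X,K)$ is an \emph{$\epsilon$-solution} if there is a progressively measurable process $\bar X$ such that, almost surely, $(X,K)$ is $\epsilon$-reflected, $\|X-\bar X\|_\infty\le\epsilon$, and
$$
X_t=K_t+\int_0^tf(s,\bar X_s)ds+\int_0^t\sigma(s,\bar X_s)dB_s,\quad t\in[0,T].
$$
\end{definition}

By \eqref{exact}, under $(\mathsf H_1)$ the $0$-solutions are exactly the solutions of \eqref{SSP}.

We now define the scheme. Fix $B$ and an independent $C(0)$-valued $\xi$, and use the filtration they generate. For $n\ge1$, let $t_j=jT/n$, $X^n_0=K^n_0=\xi$ and $Y^n_0=0$. Given $X^n_{t_j}$, put $P_j:=\pi_{C(t_j)}(X^n_{t_j})$ and, for $t\in[t_j,t_{j+1}]$,
\begin{equation}\label{scheme}
\begin{aligned}
K^n_t&:=K^n_{t_j}+\frac{t-t_j}{t_{j+1}-t_j}\,(P_j-X^n_{t_j}),\\
Y^n_t&:=Y^n_{t_j}+\int_{t_j}^tf(s,X^n_{t_j})ds+\int_{t_j}^t\sigma(s,X^n_{t_j})dB_s,\\
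X^n_t&:=K^n_t+Y^n_t.
\end{aligned}
\end{equation}
The jump to the nearest point is thus spread over the next time step, and all three processes are continuous and adapted. Let $\bar X^n:=X^n_{t_j}$ on $[t_j,t_{j+1}[$, $\bar X^n_T:=X^n_T$, and $V^n_t:=\var(K^n;[0,t])$.

\begin{proposition}\label{prop-scheme}
Assume $(\mathsf H_1)$, $(\mathsf H_2)$ and $(\mathsf H_4)$. Then $(X^n,K^n)$ is an $\epsilon_n$-solution, where $\E\,\epsilon_n^2\to0$, and the sequence $(X^n,K^n,V^n)$ is tight for the uniform topology.
\end{proposition}

\begin{proof}
Put $a:=\Pm_{Y^n}(T/n)$, $b:=\Pm_C(T/n)$ and $\epsilon_n:=2a+2b$. We have $X^n_0\in C(0)$ and $X^n_{t_{j+1}}=P_j+Y^n_{t_{j+1}}-Y^n_{t_j}$, with $P_j\in C(t_j)$. Hence, for every $j$,
$$
\|X^n_{t_j}-P_j\|=d(X^n_{t_j};C(t_j))\le a+b.
$$
For $t\in[t_j,t_{j+1}]$, the point $X^n_t$ is within $a$ of the segment joining $X^n_{t_j}$ to $P_j$. It is therefore within $2a+b$ of both endpoints. This gives $\|X^n-\bar X^n\|_\infty\le\epsilon_n$ and (R1). On $]t_j,t_{j+1}[$, either $K^n$ is constant or its direction lies in $-N^P(C(t_j);P_j)$. In the latter case, Lemma \ref{lem-normal} with $S=C(t_j)$, $p=P_j$ and $x=X^n_t$ gives (R2), because $d(y;C(t_j))\le d(y;C(t))+b$. So $(X^n,K^n)$ is an $\epsilon_n$-solution.

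Next, let $A_t:=t+\int_0^t(\beta_f+\beta_\sigma^2)ds$. By \eqref{bounds} and the Burkholder--Davis--Gundy inequality, $\E\|Y^n_t-Y^n_s\|^4\le c(A_t-A_s)^2$, with $c$ independent of $n$. Criterion (K), applied to $Y^n\circ A^{-1}$, yields
\begin{equation}\label{modY}
\sup_n\E\,\Pm_{Y^n}(\delta)^4\le c'\,\Pm_A(\delta)^{1/2}\longrightarrow0\quad\text{as }\delta\searrow0.
\end{equation}
Hence $\E\,\epsilon_n^2\to0$. For every $r\in\,]0,r_1]$, Proposition \ref{prop-var} gives
$$
\Prob\big(\Pm_{V^n}(\delta)>(L+1)^2r\big)\le\Prob\big(\epsilon_n+\Pm_{Y^n}(\delta)+\Pm_C(\delta)>r/4\big).
$$
By \eqref{modY}, the right-hand side vanishes when $n\to\infty$ and then $\delta\searrow0$. Since $\Pm_{K^n}\le\Pm_{V^n}$ and $\Pm_{X^n}\le\Pm_{V^n}+\Pm_{Y^n}$, tightness follows from (T).
\end{proof}

\begin{theorem}\label{thm-weak}
Assume $(\mathsf H_1)$, $(\mathsf H_2)$ and $(\mathsf H_4)$. For every probability measure $\mu$ on $C(0)$, problem \eqref{SSP} has a weak solution such that $X_0$ has law $\mu$.
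\end{theorem}

\begin{proof}
Run the scheme with $\xi$ of law $\mu$. By Proposition \ref{prop-scheme} and the theorems of Prokhorov and Skorokhod, a subsequence of $(B,X^n,K^n,\epsilon_n)$ has copies in law, on one probability space, that converge almost surely to some $(\tilde B,X,K,0)$. The paths converge uniformly, and $X_0=K_0$ has law $\mu$.

\smallskip
\noindent\emph{\textbf{Claim 1.}} Almost surely, $(X,K)$ is $0$-reflected.\\
\emph{Proof of Claim 1.} Let $\mathscr G$ be the closure of the set of triples $(x,k,\epsilon)$ such that $(x,k)$ is $\epsilon$-reflected. The law of $(X^n,K^n,\epsilon_n)$ is carried by this closed set, so $(X,K,0)\in\mathscr G$ almost surely. Proposition \ref{prop-limit} gives the claim.

\smallskip
\noindent\emph{\textbf{Claim 2.}} For the filtration generated by $(\tilde B,X,K)$, the process $\tilde B$ is a Brownian motion, and $M:=X-K-\int_0^\cdot f(s,X_s)ds$ equals $\int_0^\cdot\sigma(s,X_s)d\tilde B_s$.\\
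\emph{Proof of Claim 2.} Let $\Sigma$ be the $(d+\ell)\times\ell$ matrix obtained by placing $\sigma$ above the identity. On the original space, define
$$
N^n:=\Big(X^n-K^n-\int_0^\cdot f(s,\bar X^n_s)ds,\ B\Big)=\int_0^\cdot\Sigma(s,\bar X^n_s)dB_s,
$$
$$
Q^n:=N^n(N^n)^\top-\int_0^\cdot\Sigma\Sigma^\top(s,\bar X^n_s)ds.
$$
Both are martingales, bounded in $L^2$ uniformly in $n$ by \eqref{bounds}. Thus, for $s<t$ and every bounded continuous function $\Phi$ of the paths $(B,X^n,K^n)$ restricted to $[0,s]$,
\begin{equation}\label{mart}
\E\big[(N^n_t-N^n_s)\Phi\big]=0,\qquad\E\big[(Q^n_t-Q^n_s)\Phi\big]=0.
\end{equation}
Since $N^n$ and $Q^n$ are Borel functions of $(B,X^n,K^n)$, the identities and the $L^2$ bounds also hold for the copies. For these, $\bar X^n\to X$ uniformly. By dominated convergence, $N^n$ and $Q^n$ then converge almost surely to
$$
N:=(M,\tilde B)\quad\text{and}\quad Q:=NN^\top-\int_0^\cdot\Sigma\Sigma^\top(s,X_s)ds.
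$$
Uniform integrability carries \eqref{mart} to the limit. So $N$ and $Q$ are continuous martingales for the filtration of $(\tilde B,X,K)$, hence also for its usual augmentation. By L\'evy's characterization, $\tilde B$ is a Brownian motion. Moreover,
$$
[M^i]_t=\int_0^t\|\sigma_{i,\cdot}(s,X_s)\|^2ds,\qquad[M^i,\tilde B^j]_t=\int_0^t\sigma_{ij}(s,X_s)ds.
$$
The martingale $M^i-\int_0^\cdot\sigma_{i,\cdot}(s,X_s)d\tilde B_s$ therefore has quadratic variation $[M^i]-2[M^i]+[M^i]=0$. It starts at $0$, so it vanishes.

\smallskip
By the two claims, $(X,K)$ is a $0$-solution driven by $\tilde B$.
\end{proof}

For the remaining results, we suppose that there are nonnegative $\mathscr L_f\in L^1$ and $\mathscr L_\sigma\in L^2$ such that, for all $t,x,y$,
\begin{equation}\label{lip}
\begin{aligned}
\langle x-y,f(t,x)-f(t,y)\rangle&\le\mathscr L_f(t)\|x-y\|^2,\\
\|\sigma(t,x)-\sigma(t,y)\|&\le\mathscr L_\sigma(t)\|x-y\|.
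\end{aligned}
\end{equation}

\begin{proposition}\label{prop-stab}
Assume $(\mathsf H_1)$ and \eqref{lip}. Let $(X,K)$ be an $\epsilon$-solution and $(X',K')$ an $\epsilon'$-solution, with the same filtration, Brownian motion and initial value. Put $\theta:=\epsilon+\epsilon'$ and $U_t:=\var(K;[0,t])+\var(K';[0,t])$. Then, for all $\eta,R>0$,
\begin{equation}\label{stab}
\Prob(\|X-X'\|_\infty\ge\eta)\le\Prob(U_T>R)+\frac{c\,e^{R/\rho}}{\eta^2}\,\E(\theta+\theta^2),
\end{equation}
where $c$ depends only on $\rho$, $\beta_f$, $\mathscr L_f$ and $\mathscr L_\sigma$.
\end{proposition}

\begin{proof}
Let $Z:=X-X'$, $\bar Z:=\bar X-\bar X'$ and $\lambda:=2\mathscr L_f+\mathscr L_\sigma^2\in L^1$. Write $\Delta f_t:=f(t,\bar X_t)-f(t,\bar X'_t)$, and define $\Delta\sigma_t$ likewise. Test (R2) for $(X,K)$ with $y=X'_t$, and for $(X',K')$ with $y=X_t$. Together with (R1), this gives
$$
2\langle Z,dK-dK'\rangle\le\Big(\frac{\|Z\|^2}{\rho}+2\theta\Big)dU.
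$$
Since $\|Z-\bar Z\|_\infty\le\theta$, conditions \eqref{bounds} and \eqref{lip} give
$$
2\langle Z,\Delta f\rangle+\|\Delta\sigma\|^2\le\lambda\|\bar Z\|^2+4\beta_f\theta\le2\lambda\|Z\|^2+2\lambda\theta^2+4\beta_f\theta.
$$
Apply It\^o's formula to $G\|Z\|^2$, where $G_t:=\exp(-U_t/\rho-2\int_0^t\lambda\,ds)\le1$. The terms in $\|Z\|^2$ are cancelled by $\|Z\|^2dG$, and $\int_0^TG\,dU\le\int_0^\infty e^{-u/\rho}du=\rho$. Hence
$$
G_t\|Z_t\|^2\le2\rho\theta+\int_0^T(2\lambda\theta^2+4\beta_f\theta)ds+2\int_0^tG_s\langle Z_s,\Delta\sigma_s\,dB_s\rangle.
$$
The variable $\theta$ need not be adapted, as it enters only through pathwise bounds. Let $\tau:=\inf\{t:\|Z_t\|\ge\eta\}\wedge T$. Up to $\tau$, the integrand of the stochastic integral is bounded by $2\eta\beta_\sigma\in L^2$, so the stopped integral has mean zero. Thus $\E[G_\tau\|Z_\tau\|^2]\le c_1\E(\theta+\theta^2)$, with $c_1:=2\rho+\int_0^T(2\lambda+4\beta_f)ds$. On the event $\{\|Z\|_\infty\ge\eta,\ U_T\le R\}$,
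$$
G_\tau\|Z_\tau\|^2\ge\eta^2\exp\Big(-\frac R\rho-2\int_0^T\lambda\,ds\Big),
$$
and Markov's inequality gives \eqref{stab}.
\end{proof}

\begin{theorem}\label{thm-unique}
Assume $(\mathsf H_1)$ and \eqref{lip}. Two weak solutions of \eqref{SSP} on the same filtered space, with the same Brownian motion and almost surely the same initial value, are indistinguishable.
\end{theorem}

\begin{proof}
Apply \eqref{stab} with $\theta=0$ and let $R\to\infty$. This gives $X=X'$, and then $K=K'$ by \eqref{SSP}.
\end{proof}

\begin{theorem}\label{thm-strong}
Assume $(\mathsf H_1)$, $(\mathsf H_2)$, $(\mathsf H_4)$ and \eqref{lip}. Given any Brownian motion $B$ and any $C(0)$-valued random variable $\xi$ independent of $B$, problem \eqref{SSP} has a pathwise unique strong solution with $X_0=\xi$. The scheme $X^n$ converges to $X$ uniformly in probability.
\end{theorem}

\begin{proof}
By Propositions \ref{prop-scheme} and \ref{prop-stab}, for all $\eta,R>0$,
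$$
\limsup_{n,m\to\infty}\Prob(\|X^n-X^m\|_\infty\ge\eta)\le2\sup_n\Prob(V^n_T>R/2).
$$
The right-hand side tends to $0$ as $R\to\infty$, because $(V^n_T)$ is tight. So $X^n$ converges uniformly in probability to a continuous process $X$, with $X_0=\xi$, adapted to the filtration generated by $\xi$ and $B$.

Along a subsequence, almost surely, $\epsilon_n\to0$ and both $X^n$ and $\bar X^n$ converge uniformly to $X$. Dominated convergence and Doob's inequality then give $\E\|Y^n-Y\|_\infty^2\to0$, where
$$
Y:=\int_0^\cdot f(s,X_s)ds+\int_0^\cdot\sigma(s,X_s)dB_s.
$$
Along a further subsequence, $K^n\to K:=X-Y$ uniformly, almost surely. By Proposition \ref{prop-limit}, $(X,K)$ is $0$-reflected, so it is a strong solution. Uniqueness is Theorem \ref{thm-unique}.
\end{proof}

\begin{remark}
Theorems \ref{thm-weak}, \ref{thm-unique} and \ref{thm-strong} contain Theorems 6.4, 6.5 and 6.7 of \cite{GKV}, respectively. As there, the sets need not be bounded, the initial law needs no moments, the drift in \eqref{lip} is only one-sided Lipschitz, and uniqueness requires neither $(\mathsf H_2)$ nor $(\mathsf H_4)$.
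\end{remark}

\begin{remark}
For $f=0$ and $\sigma=0$, Theorem \ref{thm-strong} gives the finite-dimensional case of \cite[Theorem 4.2]{CMM}, on which the proof in \cite{GKV} rests. We make no claim about the deterministic results of \cite{CMM,RS,GKV} in infinite-dimensional Hilbert spaces, since our argument uses the compactness of balls.
\end{remark}

\end{document}
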